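\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\W}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}

\title{Short proofs of the structure theorems for\\ Witt--Burnside rings in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dress and Siebeneicher attached a Witt vector functor $\W_G$ to every profinite group $G$. For a field $k$ of characteristic $p$, Miller proved that $\W_G(k)$ is local if $G$ is pro-$p$, is not Noetherian if $G=\ZZ_p^d$ with $d\geq 2$, and is reduced if $G=\ZZ_p^2$. We give short proofs of all three theorems. The proof of reducedness evaluates a single ghost component modulo a power of $p$. It works for every $d$, and so answers a question of Miller.
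\end{abstract}

\section{Introduction}

This article gives simpler proofs of L.~E.~Miller's theorems \cite{Mil} on the rings $\W_G(k)$, where $G$ is a pro-$p$ group and $k$ has characteristic $p$. Here $\W_G$ is the Witt--Burnside functor of A.~Dress and C.~Siebeneicher \cite{DS}, which for $G=\ZZ_p$ is the functor of $p$-typical Witt vectors. J.~Elliott \cite{Ell} has unified the various constructions of $\W_G$, and Y.-T.~Oh \cite{Oh} has studied decompositions for abelian $G$.

When $k$ is a perfect field, $\W_{\ZZ_p}(k)$ is a discrete valuation ring. Miller's three theorems measure how much of this remains true for other groups. Locality always does.

\begin{introthm}[Cf.\ Theorem~\ref{thm:units}]
If $G$ is a pro-$p$ group and $A$ is a local ring of characteristic $p$, then $\W_G(A)$ is local.
\end{introthm}

The Noetherian property is lost in rank two and higher.

\begin{introthm}[Cf.\ Theorem~\ref{thm:noeth}]
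If $k$ is a field of characteristic $p$ and $d\geq2$, then no finite set generates the maximal ideal of $\W_{\ZZ_p^d}(k)$.
\end{introthm}

The third theorem, which has the longest proof in \cite{Mil}, says that $\W_{\ZZ_p^2}(k)$ is reduced. Our argument makes no use of the rank.

\begin{introthm}[Cf.\ Theorem~\ref{thm:red}]
If $k$ is a field of characteristic $p$, then $\W_{\ZZ_p^d}(k)$ is reduced for every $d\geq1$.
\end{introthm}

The original statements are Theorems 2.16, 4.5 and 5.17 of \cite{Mil}, and the proofs there are the only earlier ones known to us. Reducedness for $d>2$ is recorded as an open question in the introduction of \cite{MilD}, and we know of no later solution. Miller and B.~Steinhurst \cite{MS} quote all three theorems from \cite{Mil}. They study the maps $\W_{\ZZ_p^d}(k)\to\W_{\ZZ_p}(k)$ induced by surjections $\ZZ_p^d\to\ZZ_p$, and observe that for $d\geq2$ the kernels have nonzero intersection \cite[\S2.1]{MS}. Those maps therefore do not suffice to prove reducedness.

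The proofs in \cite{Mil} proceed by computing Witt coordinates of products. Reducedness, for example, takes five lemmas on an invariant called the level, an inductive vanishing result for the small coordinates of a product, and a calculation of one surviving coordinate. We avoid solving for these coordinates. For abelian $G$, the ghost component of an open subgroup of index $p^n$ is a well-defined ring homomorphism on $\W_G(k)$ when read modulo $p^{n+1}$. Given $\ba\neq0$, an index count produces a subgroup of some index $p^{2n}$ at which the ghost component of $\ba$ is $p^n$ times a unit. Its square is nonzero modulo $p^{2n+1}$, so $\ba^2\ne0$. The second theorem comes from subtracting two of these homomorphisms. For the first we solve $\ba\bb=1$ as a triangular system, which replaces the filtration, divisibility estimates and completeness used in \cite{Mil}.

Several of the ideas are borrowed. Reading ghost components modulo $p^{n+1}$ is classical for $G=\ZZ_p$, where it underlies Fontaine's map $\theta$, and the same moduli appear inside Miller's calculations. The triangular system is the familiar way of inverting a power series. Linked pairs are due to Miller, as is the plan of choosing an extremal nonzero coordinate of size $p^n$ and then testing at size $p^{2n}$. What we add is the use of the homomorphisms in place of the coordinate calculations, and the choice of extremal coordinate in Lemma~\ref{lem:isolate}.

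Section~\ref{sec:prelim} recalls the definitions, constructs the homomorphisms and determines the units. Section~\ref{sec:frame} contains two lemmas on subgroups of $\ZZ_p^d$. The first is applied to the maximal ideal in Section~\ref{sec:noeth}, and the second to nilpotent elements in Section~\ref{sec:red}. No result of \cite{Mil} is assumed. Throughout, $p$ is a prime and rings are commutative with identity.

\section{Preliminaries}\label{sec:prelim}

The \emph{frame} $\F(G)$ of a profinite group $G$ consists of the finite discrete transitive $G$-sets up to isomorphism. Let $\varphi_T(U)$ be the number of $G$-maps $T\to U$, and write $U\leq T$ if it is nonzero. Each $T$ has finitely many $U$ below it, and $U<T$ implies $\#U<\#T$. The one-point $G$-set is denoted by $0$. In variables $\uX=(X_T)_{T\in\F(G)}$, the \emph{Witt polynomials} are
\[
W_T(\uX)=\sum_{U\leq T}\varphi_T(U)\,X_U^{\#T/\#U}.
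\]
The following theorem serves as the definition of $\W_G$.

\begin{thm}[Dress--Siebeneicher \cite{DS}]
There is a unique functor $\W_G$ from rings to rings such that $\W_G(A)=A^{\F(G)}$ as a set, homomorphisms act coordinatewise, and every $W_T\colon\W_G(A)\to A$ is a ring homomorphism.
\end{thm}

The values $W_T(\ba)$ are the \emph{ghost components} of $\ba=(a_T)$. In particular $\ba\mapsto a_0=W_0(\ba)$ is a homomorphism onto $A$. The zero of $\W_G(A)$ is the zero vector: this holds over $\ZZ$, where ghost components determine a vector, and hence over $A$ by functoriality.

If $G$ is abelian, then $H\mapsto G/H$ identifies the open subgroups of $G$ with $\F(G)$. In that case we index by subgroups, still writing $a_0$ for $a_G$, and
\[
W_H(\uX)=\sum_{K\supseteq H}[G:K]\,X_K^{[K:H]}.
\]

From now on $k$ is a field of characteristic $p$, not necessarily perfect, and $R$ is the ring of $p$-typical Witt vectors of an algebraic closure of $k$. We need only the classical fact that $R$ is a discrete valuation ring with uniformizer $p$ whose residue field $R/pR$ contains $k$ \cite[Ch.~II, \S\S5--6]{Ser}.

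\begin{lem}\label{lem:ghost}
Let $G$ be an abelian pro-$p$ group and $H$ an open subgroup of index $p^n$. There is a ring homomorphism
\[
w_H\colon\W_G(k)\to R/p^{n+1}R,\qquad
w_H(\ba)=\sum_{K\supseteq H}[G:K]\,\tilde a_K^{\,[K:H]},
\]
where the $\tilde a_K\in R$ are arbitrary lifts of the $a_K$.
\end{lem}

\begin{proof}
If $x\equiv y\bmod p$ in $R$, then $x^{p^j}\equiv y^{p^j}\bmod p^{j+1}$ by the binomial theorem and induction on $j$. Changing the lift $\tilde a_K$ therefore changes the $K$-th term by a multiple of $p[G:K][K:H]=p^{n+1}$. So the homomorphism $W_H\bmod p^{n+1}$ on $\W_G(R)$ factors through the surjection $\W_G(R)\to\W_G(R/pR)$. Restrict the resulting homomorphism to the subring $\W_G(k)$.
\end{proof}

\subsection{Units}

The next theorem allows nonabelian $G$.

\begin{thm}\label{thm:units}
Let $G$ be a pro-$p$ group and $A$ a ring of characteristic $p$. Then $\ba\in\W_G(A)$ is a unit if and only if $a_0$ is a unit. Hence, if $A$ is local with maximal ideal $\mathfrak n$, then $\W_G(A)$ is local with maximal ideal $\{\ba:a_0\in\mathfrak n\}$.
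\end{thm}

\begin{proof}
Let $(M_T)$ be the product of $\uX$ and $\uY$ in $\W_G(\ZZ[\uX,\uY])$, so that $(\ba\bb)_T=M_T(\ba,\bb)$ by functoriality. The multiplicativity of $W_T$ can be written as
\[
\varphi_T(T)\bigl(M_T-W_T(\uX)Y_T\bigr)
=\sum_{U<T}\varphi_T(U)\Bigl(W_T(\uX)Y_U^{\#T/\#U}-M_U^{\#T/\#U}\Bigr).
\]
By induction on $\#T$, it follows that $M_T=W_T(\uX)Y_T+P_T$, where the integral polynomial $P_T$ involves $Y_U$ only for $U<T$.

If $T=G/H$, then $\varphi_T(U)$ counts the fixed points of the pro-$p$ group $H$ on $U$. Thus $\varphi_T(U)\equiv\#U\equiv0\bmod p$ for $U\neq0$, and $W_T(\ba)=a_0^{\#T}$ in $A$. Consequently
\[
(\ba\bb)_T=a_0^{\#T}\,b_T+P_T(\ba,\bb).
\]
When $a_0$ is a unit, we can choose the $b_T$ by recursion on $\#T$ so that $\ba\bb$ is any prescribed vector, in particular $1$. The converse holds because $\ba\mapsto a_0$ is a homomorphism. For local $A$, the nonunits therefore form the preimage of $\mathfrak n$, which is an ideal.
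\end{proof}

\section{The Frame of $\ZZ_p^d$}\label{sec:frame}

For the rest of the paper $G=\ZZ_p^d$. Following \cite[Def.~3.3]{Mil}, we call two distinct open subgroups \emph{linked} if they are properly contained in exactly the same subgroups. The first lemma is an explicit case of \cite[Lem.~3.4]{Mil}.

\begin{lem}\label{lem:linked}
For $d\geq2$ and $n\geq1$, the subgroups
\[
H_n=\{x\in G:x_1\equiv0\bmod p^n\},\qquad
H_n'=\{x\in G:x_1\equiv p^{n-1}x_2\bmod p^n\}
\]
have index $p^n$ and are linked.
\end{lem}

\begin{proof}
They are the kernels of two surjections $G\to\ZZ/p^n\ZZ$ that agree modulo $p^{n-1}$. So the subgroups properly containing either one are the groups $\{x:x_1\equiv0\bmod p^i\}$ with $0\leq i<n$. Only $H_n$ contains $(0,1,0,\dots,0)$.
\end{proof}

The second lemma will make one term of a ghost component dominate all the others.

\begin{lem}\label{lem:isolate}
Let $d\geq1$, and let $\mathcal S$ be a nonempty set of open subgroups of $G$. There is an $L\in\mathcal S$ with the following property. For each $j\geq0$, there is an open subgroup $H\subseteq L$ with $[L:H]=p^j$ such that every $K\in\mathcal S$ containing $H$ is contained in $L$.
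\end{lem}

\begin{proof}
For an open subgroup $K$, let $e(K)$ be the exponent of $G/K$ and put
\[
q(K)=[G:K]/e(K).
\]
Both numbers are powers of $p$. Choose $L\in\mathcal S$ with $q(L)$ minimal and, subject to that, with $e(L)$ minimal. By the elementary divisor theorem, in a suitable basis we have
\[
G=\ZZ_p\oplus\ZZ_p^{d-1},\qquad L=e(L)\ZZ_p\oplus N,
\]
where $N$ has index $q(L)$ in $\ZZ_p^{d-1}$. Put $H=p^je(L)\ZZ_p\oplus N$.

Suppose that $K\in\mathcal S$ contains $H$. Since $K$ also contains $e(K)G$, it contains $K'=e(K)\ZZ_p\oplus N$. Hence
\[
e(K)q(L)=[G:K']\geq[G:K]=e(K)q(K)\geq e(K)q(L).
\]
Equality holds throughout, so $K=K'$ and $q(K)=q(L)$. The choice of $L$ now gives $e(K)\geq e(L)$, and so $K\subseteq L$.
\end{proof}

\begin{remark}
Suppose $G/K\cong\prod_{i=1}^d\ZZ/p^{c_i}\ZZ$ with $c_1\geq\dots\geq c_d$. The level of $G/K$ in the sense of \cite[Def.~5.1]{Mil} is $c_d$, whereas $q(K)=p^{c_2+\dots+c_d}$. For $d=2$ these carry the same information, and $L$ is the coordinate chosen in \cite[Lem.~5.10]{Mil}. Using $q$ in place of the level is what removes the restriction on $d$.
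\end{remark}

\section{$\W_{\ZZ_p^d}(k)$ is not Noetherian when $d\geq2$}\label{sec:noeth}

By Theorem~\ref{thm:units}, the maximal ideal of $\W_G(k)$ is $\m=\{\ba:a_0=0\}$, with residue field $k$. As in \cite[\S4]{Mil}, each linked pair imposes a condition on $\m^2$. The product rule \eqref{eq:leibniz} below appears in the proof of \cite[Lem.~4.2]{Mil}; here it follows formally from Lemma~\ref{lem:ghost}.

\begin{thm}\label{thm:noeth}
For $d\geq2$, the $k$-vector space $\m/\m^2$ has infinite dimension. In particular $\m$ is not finitely generated, and $\W_{\ZZ_p^d}(k)$ is not Noetherian.
\end{thm}

\begin{proof}
Fix $n\geq1$. Write $w=w_{H_n}$, $w'=w_{H_n'}$ and $\delta_n(\ba)=a_{H_n}-a_{H_n'}\in k$. By Lemma~\ref{lem:linked}, the sums defining $w$ and $w'$ agree except for the terms indexed by $H_n$ and $H_n'$. Thus
\[
w(\ba)-w'(\ba)=p^n\delta_n(\ba),
\]
where multiplication by $p^n$ is viewed as an $R$-linear injection $R/pR\to R/p^{n+1}R$. So $\delta_n$ is additive. Both $w(\ba)$ and $w'(\ba)$ reduce to $a_0^{p^n}$ modulo $p$, and therefore the identity
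\[
w(\ba\bb)-w'(\ba\bb)=w(\ba)\bigl(w(\bb)-w'(\bb)\bigr)+w'(\bb)\bigl(w(\ba)-w'(\ba)\bigr)
\]
gives
\begin{equation}\label{eq:leibniz}
\delta_n(\ba\bb)=a_0^{p^n}\delta_n(\bb)+b_0^{p^n}\delta_n(\ba).
\end{equation}
It follows that $J_r=\{\ba\in\m:\delta_n(\ba)=0\text{ for }1\leq n\leq r\}$ is an ideal containing $\m^2$. The vector with coordinate $1$ at $H_{r+1}$ and $0$ elsewhere lies in $J_r$ but not in $J_{r+1}$. Hence the $J_r/\m^2$ form an infinite strictly decreasing chain of subspaces of $\m/\m^2$.
\end{proof}

\section{Reducedness of $\W_{\ZZ_p^d}(k)$}\label{sec:red}

This section depends only on Lemmas~\ref{lem:ghost} and~\ref{lem:isolate}.

\begin{thm}\label{thm:red}
For every $d\geq1$ and every field $k$ of characteristic $p$, the ring $\W_{\ZZ_p^d}(k)$ is reduced.
\end{thm}

\begin{proof}
It is enough to show that $\ba\neq0$ implies $\ba^2\neq0$. Apply Lemma~\ref{lem:isolate} to $\mathcal S=\{K:a_K\neq0\}$. Let $p^n$ be the index of the resulting subgroup $L$, and take the subgroup $H$ given for $j=n$, so that $[G:H]=p^{2n}$.

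Compute $w_H(\ba)\in R/p^{2n+1}R$ by lifting the zero coordinates of $\ba$ to $0$. The term indexed by $L$ is $p^n$ times a unit of $R$, because $a_L\neq0$. Every other nonzero term is indexed by a proper subgroup $K$ of $L$, so its coefficient $[G:K]$ is divisible by $p^{n+1}$. Therefore $w_H(\ba)$ is the class of $p^nu$ for some $u\in R^\times$, and
\[
w_H(\ba^2)=w_H(\ba)^2=p^{2n}u^2\neq0\quad\text{in }R/p^{2n+1}R.\qedhere
\]
\end{proof}

\begin{remark}
The theorem remains true with $k$ replaced by any reduced ring $A$ of characteristic $p$. Indeed, a nonzero coordinate of $\ba\in\W_G(A)$ lies outside some prime ideal of $A$. So $\ba$ has nonzero image in $\W_G(k)$ for some homomorphism from $A$ to a field $k$, and hence $\ba$ is not nilpotent.
\end{remark}

\end{document}
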